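# Anomalous Top Couplings from the High-Mass Region at Linac-Ring γp Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of the anomalous $tu\gamma$ interaction at $\gamma p$ colliders have relied on the resonance $\gamma u\to t\to W^+b$, whose sensitivity hardly depends on the beam energy. We show that at multi-TeV machines the region far above the resonance is much more sensitive. The cross sections of $\gamma u\to W^+b$ and $\gamma d\to W^-t$ grow linearly with $\hat s$ while the backgrounds fall as $1/\hat s$, and circularly polarized photons separate the two by $W$ helicity. In an analytic leading-order calculation, 1 ab$^{-1}$ at $\sqrt{s_{ep}}=10$, 17.3 and 31.6 TeV gives expected 95% C.L. limits on $BR(t\to u\gamma)$ of $3.5\times10^{-8}$, $9.2\times10^{-9}$ and $2.4\times10^{-9}$ for a right-handed $u$ quark. For a left-handed one the limits are $1.7\times10^{-7}$, $4.2\times10^{-8}$ and $1.1\times10^{-8}$. The sensitivity to $\kappa/\Lambda$ reaches $3\times10^{-4}$ TeV$^{-1}$.

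---

Flavour changing neutral current (FCNC) decays of the top quark are a clean test of the Standard Model (SM). The SM rates for $t\to q\gamma$ ($q=u,c$) are below $10^{-13}$, and many extensions raise them by orders of magnitude [1]. Any observable $tq\gamma$ vertex would therefore be new physics.

The present 95% C.L. constraints come from the LHC. ATLAS finds $BR(t\to u\gamma)<0.85\times10^{-5}$ for a left-handed and $1.2\times10^{-5}$ for a right-handed coupling [2]. CMS finds $0.95\times10^{-5}$ [3].

The strongest published projections known to us are of order $10^{-7}$. For the FCC-hh, Ref. [4] obtains $BR(t\to u\gamma)<1.8\times10^{-7}$ with 30 ab$^{-1}$, and Ref. [5] a limit of the same order from $t\gamma$ production. Highly boosted $t\gamma$ events give $9.1\times10^{-7}$ [6]. A 10 TeV muon collider reaches about $10^{-6}$ [7]. With quasi-real photons, a 10 TeV $ep$ collider gives $4\times10^{-6}$ for 1 ab$^{-1}$ [8], and $\mu p$ colliders reach the $10^{-7}$ range if only the irreducible background is counted [9].

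A linac tangential to a proton ring can be run as a $\gamma p$ collider by Compton backscattering [10]. Resonant top production at such machines was studied in [11]. For the LHeC, Çakır, Çakır and Sultansoy [12] quoted a sensitivity of $\kappa/\Lambda=0.01$ TeV$^{-1}$, or $BR\approx2\times10^{-6}$. They selected $150<M_{Wb}<200$ GeV and found little to gain from a higher electron energy.

In this paper we use the events that this mass window removes. The energy growth of dipole amplitudes with longitudinal bosons is known for flavour-diagonal top couplings [13], as is the use of helicity to separate dimension-six effects from the SM [14]. High-$p_T$ selections for top FCNC were used in [6], and the $m_t^2/\hat s$ suppression of one chirality in a $Wb$ final state was noted in [7]. We apply these ideas to the two photoproduction channels and derive their signals, backgrounds and reach. No simulation is used.

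We write the interaction of Ref. [12] for the $u$ quark as

$$
L=-\tfrac12\,\bar t\,\sigma^{\mu\nu}(\mu_RP_R+\mu_LP_L)\,u\,A_{\mu\nu}+h.c.,\qquad \mu_{R,L}=\tfrac43\,e\,\frac{\kappa}{\Lambda}\,(f\pm h), \tag{1}
$$

with $|f|^2+|h|^2=1$. We take $m=m_t=172.5$ GeV, $M=M_W=80.4$ GeV, $v=246.2$ GeV, $\alpha=1/137$ and $V_{tb}=1$. Each chirality contributes a width $|\mu|^2m^3/16\pi$. With $r_t=M^2/m^2$, the total width is $\Gamma=m^3(1-r_t)^2(1+2r_t)/16\pi v^2$, so

$$
BR_{R,L}=1.138\,|\mu_{R,L}|^2v^2,\qquad BR=BR_R+BR_L=0.0225\left(\frac{\kappa/\Lambda}{\mathrm{TeV}^{-1}}\right)^2. \tag{2}
$$

This agrees with the branching ratio quoted in [12]. The width formula printed there is smaller by a factor of four.

Consider $\gamma(k)\,q(p)\to q'(p')\,W^+(K)$ with $W^+\to\ell^+(l)\,\nu(n)$. We use the spinor notation of [15] and write $(ab)=2a\cdot b$. Thus $\hat s=(pk)$, $\hat t=-(pp')$ and $\hat u=-(p'k)$. Define

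$$
r=\frac{M^2}{\hat s},\qquad z=\frac{-\hat u}{\hat s-M^2}=\frac{1-\cos\theta}{2},\qquad x=\frac{(p'l)}{\hat s-M^2}.
$$

Here $\theta$ is the centre-of-mass angle between the jet and the photon. At high energy, $x$ is the fraction of the $W$ momentum carried by the charged lepton.

Let $\mathcal M$ be the amplitude with the $W$ polarization vector replaced by $J^\mu=\langle n|\gamma^\mu|l]$. The decay average of $J^\mu J^{\nu*}$ is $2M^2/3$ times the $W$ polarization sum. For a photon of definite helicity and an unpolarized quark, therefore,

$$
d\hat\sigma=B_\ell\,\frac{3(1-r)}{64\pi\hat sM^2}\,|\mathcal M|^2\,dz\,dx\,\frac{d\phi}{2\pi}, \tag{3}
$$

where $\phi$ is the decay azimuth and $B_\ell=0.213$ for $\ell=e,\mu$. The incoming photon polarizations are chosen as

$$
\epsilon_-^\mu=\frac{\langle p'|\gamma^\mu|k]}{\sqrt2\,\langle p'k\rangle},\qquad \epsilon_+^\mu=\frac{\langle k|\gamma^\mu|p]}{\sqrt2\,[kp]}.
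$$

The signal in $\gamma u\to W^+b$ is $s$-channel top exchange. The dipole vertex is $-i\mu\,\not k\not\epsilon$, and

$$
\not k\not\epsilon_+|p\rangle=\sqrt2\,|k\rangle\langle kp\rangle,\qquad \not k\not\epsilon_-|p]=-\sqrt2\,|k][kp].
$$

The other two helicity combinations vanish. Using $\langle p'|\not J=2\langle p'n\rangle[l|$ and $D=\hat s-m^2+im\Gamma$, we obtain

$$
\mathcal M(\gamma_+u_R)=\frac{2g\mu_R}{D}\langle p'n\rangle[lp]\langle pk\rangle^2,\qquad
\mathcal M(\gamma_-u_L)=\frac{2g\mu_L\,m}{D}\langle p'n\rangle[lk][kp]. \tag{4}
$$

In the $W$ rest frame one finds $(p'n)=\hat s(1-r)(1-x)$, and the azimuthal average of $(pl)$ is $\hat s[zx+r(1-z)(1-x)]$. Hence, for any $\hat s$,

$$
\frac{d\hat\sigma_R}{dz\,dx}=B_\ell\,\frac{|\mu_R|^2\hat s}{16\pi v^2}\,\frac{\hat s^2(1-r)^2}{|D|^2}\;12(1-x)\,[zx+r(1-z)(1-x)]. \tag{5}
$$

At the pole, Eq. (5) integrates to $B_\ell\,16\pi^2\,\Gamma(t\to u\gamma)\,\delta(\hat s-m^2)/m$, which is the Breit–Wigner result for a polarized photon. Far above the pole it becomes

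$$
\frac{d\hat\sigma_R}{dz\,dx}=B_\ell\,\sigma_S\;12\,z\,x(1-x),\qquad
\sigma_S=\frac{|\mu|^2\hat s}{16\pi v^2}=0.0185\ \mathrm{fb}\;\frac{\hat s}{\mathrm{TeV}^2}\,\frac{BR_{R,L}}{10^{-8}}. \tag{6}
$$

The cross section grows with $\hat s$, and the factor $x(1-x)$ shows that the $W$ is longitudinal. There is no interference with the SM, in which only left-handed quarks contribute.

The left-handed rate from Eq. (4) is smaller by $m^2/\hat s$. For $\mu_L$ the growth appears instead in $\gamma d\to W^-t$, where the $d$ quark emits the $W^-$ and the virtual $u$ quark absorbs the photon. For a longitudinal $W$ we have $\epsilon_W\simeq K/M$. The identity $(\not p-\not K)\not K|p]=-(p-K)^2|p]$ then cancels the propagator. Up to a phase, the amplitude is

$$
\frac{\sqrt2\,V_{ud}\,\mu_L}{v}\;\bar u_t(p')\not k\not\epsilon_-|p]. \tag{7}
$$

Its spin-summed square is $4|V_{ud}\mu_L|^2\hat s^2z/v^2$. The cross section is thus again Eq. (6), with $\mu_R\to V_{ud}\mu_L$ and the photon helicity reversed. In both channels the signal needs a photon helicity with the sign of the $W$ charge. We call this helicity *matched* and the other one *opposite*.

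The main background is $\gamma q\to W^+q'$. Let $Q$ and $Q'=Q-1$ be the quark charges. The three SM diagrams give $\mathcal M=-egV_{qq'}^*\mathcal A/\sqrt2$, where

$$
\mathcal A=\langle p'|\left[Q\,\frac{\not J(\not p+\not k)\not\epsilon}{\hat s}+Q'\,\frac{\not\epsilon(\not p'-\not k)\not J}{\hat u}+2\,\frac{(K\cdot\epsilon)\not J+(k\cdot J)\not\epsilon-(\epsilon\cdot J)\not k}{\hat t-M^2}\right]|p].
$$

For $\epsilon_-$ the second term vanishes, and momentum conservation reduces the other two to $QX$ and $\hat sX/(\hat t-M^2)$. For $\epsilon_+$ the first term vanishes, and the other two are $-Q'Y$ and $\hat uY/(\hat t-M^2)$. Here

$$
X=\frac{2\sqrt2\,\langle p'n\rangle^2[nl]}{\langle p'k\rangle\langle pk\rangle},\qquad Y=\frac{2\sqrt2\,[pl]^2\langle ln\rangle}{[kp][kp']}.
$$

The sums are $\mathcal A_-=-F_QX$ and $\mathcal A_+=F_QY$, with $F_Q=\hat s/(\hat s+\hat u)-Q$. These are the known $W\gamma$ amplitudes [16] in a crossed channel. Equation (3) gives

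$$
d\hat\sigma=B_\ell\,|V_{qq'}|^2\sigma_0\,\frac{3F_Q^2}{z}\,\frac{H^2}{\hat s^2}\,dz\,dx\,\frac{d\phi}{2\pi},\qquad
\sigma_0=\frac{\alpha M^2}{v^2\hat s}=303\ \mathrm{fb}\;\frac{\mathrm{TeV}^2}{\hat s}. \tag{8}
$$

For an incoming $u$ or $c$ quark, $Q=2/3$, and $H=(pl)$ for the matched helicity and $H=(p'n)$ for the opposite one. For an incoming $\bar d$, $\bar s$ or $\bar b$, crossing gives $Q=1/3$ and $H=(p'l)$ or $(pn)$ respectively. The $W^-$ channel follows by CP. As a check, the total cross section from Eq. (8) tends to the familiar constant $\sqrt2G_F\alpha$ times $B_\ell|V_{qq'}|^2$.

At high energy $F_Q=1/(1-z)-Q$, and Eq. (8) reduces to the entries of Table I. For the matched helicity all of these are proportional to $x^2$, so the background $W$ is transverse and gives a hard lepton.

Two further backgrounds contain real top quarks. The first is $\gamma b\to tW^-$ and its conjugate. Its transverse part is given by Eq. (8). Its longitudinal part follows from the equivalence theorem [17] as $\gamma b\to tG^-$, with Yukawa coupling $y_t=\sqrt2\,m/v$. For $\epsilon_-$ the three diagrams sum to a multiple of $Q_b-Q_t-Q_G=0$. For $\epsilon_+$ they sum to

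$$
2ey_t\,(p'\cdot\epsilon_+)\,[p'p]\left(\frac{Q_t}{\hat u}-\frac{Q_G}{\hat t}\right),
$$

whose square is $2e^2y_t^2F_{1/3}^2(1-z)^2/z$. At leading power the SM therefore produces longitudinal $W$ bosons only with the opposite helicity. For the same reason, the $V_{td}$ amplitude does not interfere with Eq. (7) at this order.

The second is $\gamma g\to t\bar t$, with one $b$ quark missed. For either photon helicity [18],

$$
\frac{d\hat\sigma}{dz}=\frac{4\pi\alpha\alpha_s}{9\hat s}\left(\frac{z}{1-z}+\frac{1-z}{z}\right).
$$

We take $\alpha_s=0.085$ and do not reduce this background by the cut on $x$ below.

We select events with one charged lepton, missing transverse momentum and one recoiling jet. Let $y$ and $\xi$ be the momentum fractions of the photon and the parton, so that $\hat s=y\xi s$ with $s=4E_eE_p$. The neutrino is parallel to the lepton up to $O(M/p_T)$, so all four variables can be reconstructed. At every energy we require

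$$
y>0.7,\qquad \xi>0.2,\qquad 0.2<z<0.8,\qquad 0.1<x<0.7. \tag{9}
$$

These cuts imply $p_T^{\rm jet}>0.15\sqrt s$. For the machines considered below they also imply $p_T^\ell>55$ GeV and $|\eta|<3.2$. The neglected mass corrections are of order $m^2/p_T^2$, which is below 10% for the LHC options and below 1.5% for the FCC options. The integrals in Table I follow from

$$
\int F_Q^2\,\frac{dz}{z}=(1-2Q)\ln\frac{z}{1-z}+\frac1{1-z}+Q^2\ln z,
$$

$$
\int F_Q^2\,z\,dz=\frac1{1-z}+(1+2Q)\ln(1-z)+2Qz+\tfrac12Q^2z^2,
$$

together with $F_{1/3}(1-z)=(2+z)/3$.

**Table I.** High-energy densities in $(z,x)$ and their integrals over the region (9). The signal is in units of $B_\ell\sigma_S$ and the backgrounds in units of $B_\ell\sigma_0$. CKM factors are omitted.

| Process | Matched | Integral | Opposite | Integral |
|---|---|---|---|---|
| Signal | $12zx(1-x)$ | 0.454 | 0 | 0 |
| 1: $Q=2/3$ | $3F_{2/3}^2\,zx^2$ | 0.495 | $3F_{2/3}^2(1-x)^2/z$ | 2.416 |
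| 2: $Q=1/3$ | $3F_{1/3}^2\,x^2/z$ | 1.651 | $3F_{1/3}^2\,z(1-x)^2$ | 1.315 |
| 3: $tW$, longitudinal | 0 | 0 | $3(m^2/M^2)F_{1/3}^2(1-z)^2x(1-x)/z$ | 1.594 |
| 4: $t\bar t$ | see text | 1.75 | see text | 1.75 |

For flavour tagging we keep the rates of [12]: 0.6 for $b$, 0.1 for $c$ and 0.01 for light jets. We add a substructure test that separates hadronic top jets from ordinary jets with a 10% error in either direction. The resulting probabilities are listed in Table II. They include the hadronic top fraction 0.67, and the rate for a top quark to pass as a $b$ jet is rounded up to allow for $\tau$ decays.

To suppress $t\bar t$ we veto a jet near the lepton if it is $b$-tagged or carries more than 6% of the $W$ momentum. The $b$ momentum fraction in a boosted unpolarized top decay is uniform on $[0,1-r_t]$. We therefore take a survival probability of $0.4\times0.06/0.78\approx0.03$.

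The photon beam is described by the Compton spectrum [19] with the usual parameter 4.8, electron polarization 0.8 and opposite laser helicity. With $\rho=y/[4.8(1-y)]$ and $y<0.828$, the matched and opposite fluxes are $f_{m,o}=(C_0\pm C_1)/(2\times1.716)$, where

$$
C_0=\frac1{1-y}+1-y-4\rho(1-\rho)+3.84\,\rho(2\rho-1)(2-y),
$$

$$
C_1=3.84\,\rho\,[1+(1-y)(2\rho-1)^2]+(2\rho-1)\left[\frac1{1-y}+1-y\right].
$$

The luminosity $L$ refers to the whole spectrum. The range $y>0.7$ contains 39% of it, with mean polarization 0.91. Simpson's rule over this range gives

$$
\int yf_m\,dy=0.293,\qquad \int \frac{f_m}{y}\,dy=0.482,\qquad \int \frac{f_o}{y}\,dy=0.023. \tag{10}
$$

For the valence densities at TeV scales we use

$$
\xi u_v=2.707\,\xi^{1/2}(1-\xi)^5,\qquad \xi d_v=1.466\,\xi^{1/2}(1-\xi)^6. \tag{11}
$$

These forms obey the number sum rules, and they can be checked against measured moments. At 2 GeV the $N=2,3,4$ moments are about $(0.30,\,0.088,\,0.033)$ for $u_v$ and $(0.125,\,0.032,\,0.0106)$ for $d_v$ [20]. Leading-order evolution multiplies them by $e^{-k_N\tau}$, where $k_N=8/3,\ 25/6,\ 157/30$ and

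$$
\tau=\sum_{n_f}\frac{4}{33-2n_f}\ln\frac{\alpha_s^{\rm in}}{\alpha_s^{\rm out}}.
$$

With $\alpha_s=0.30,\ 0.22,\ 0.108,\ 0.079$ at 2 GeV, $m_b$, $m_t$ and 3 TeV, we get $\tau=0.233$. The evolved moments are $(0.161,\,0.033,\,0.0098)$ and $(0.067,\,0.012,\,0.0031)$. Equation (11) gives $(0.154,\,0.031,\,0.0090)$ and $(0.067,\,0.012,\,0.0031)$. The integrals we need are

$$
\int_{0.2}^1\xi u_v\,d\xi=0.0656,\qquad \int_{0.2}^1\xi d_v\,d\xi=0.0238,\qquad \int_{0.2}^1\frac{u_v}{\xi}\,d\xi=0.779. \tag{12}
$$

Sea quarks are dropped from the signal. In the background, which is concentrated near $\xi\approx0.25$, we adopt the rounded ratios

$$
\bar u=\bar d=0.05\,u_v,\qquad s=\bar s=0.03\,u_v,\qquad c=\bar c=b=\bar b=0.02\,u_v,\qquad g=0.4\,u_v.
$$

These ratios are inputs, and their effect is tested below. Equation (11) then gives $d\le0.49\,u_v$ for $\xi>0.2$, and we use this upper value.

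Each background class $i$ of Table I receives a weight $w_i$. It is the sum over flavours of the density ratio times the squared CKM element times the tagging probability, with $|V_{us}|^2=|V_{cd}|^2=0.05$. For example, in the $W^+b$ channel

$$
w_2=0.05\,(0.95\times0.009+0.05\times0.09)+0.03\,(0.05\times0.009+0.95\times0.09)+0.02\times0.10.
$$

The weight $w_4$ also contains the veto factor. The weighted sums of the integrals in Table I are denoted $A_m$ and $A_o$.

**Table II.** Jet selection probabilities, background weights and weighted sums.

| Channel | light | $c$ | $b$ | $t$ | $10^3(w_1,w_2,w_3,w_4)$ | $A_m$ | $A_o$ |
|---|---|---|---|---|---|---|---|
| $W^+b$ | 0.009 | 0.09 | 0.54 | 0.10 | (9.7, 5.2, 2.0, 1.2) | 0.0155 | 0.0356 |
| $W^-t$ | 0.001 | 0.01 | 0.06 | 0.36 | (0.07, 8.2, 7.2, 4.3) | 0.0211 | 0.0300 |

The numbers of signal and background events now factorize:

$$
S=LB_\ell\,\sigma_S(s)\times0.454\times0.293\times\begin{cases}0.54\times0.0656&(W^+b)\\ 0.36\times0.95\times0.0238&(W^-t)\end{cases}
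$$

$$
B=LB_\ell\,\sigma_0(s)\times0.779\times(0.482A_m+0.023A_o).
$$

With $L$ in ab$^{-1}$ and $s$ in TeV$^2$, they are

$$
W^+b:\quad S=0.0185\,Ls\,\frac{BR_R}{10^{-8}},\qquad B=416\,\frac Ls, \tag{13}
$$

$$
W^-t:\quad S=0.00427\,Ls\,\frac{BR_L}{10^{-8}},\qquad B=546\,\frac Ls. \tag{14}
$$

We define the expected 95% C.L. limit by $S=2\sqrt{S+B}$, that is, $S=2+2\sqrt{1+B}$. This always requires at least four signal events, compared with three for a background-free Poisson limit. Our main result is

$$
BR_R<\frac{2+2\sqrt{1+416L/s}}{0.0185\,Ls}\times10^{-8},\qquad
BR_L<\frac{2+2\sqrt{1+546L/s}}{0.00427\,Ls}\times10^{-8}. \tag{15}
$$

The limits improve as $s^{-3/2}L^{-1/2}$ while the background is large, and as $(sL)^{-1}$ once it is small. Numerical values are given in Table III.

**Table III.** Expected 95% C.L. limits in units of $10^{-8}$. Each channel uses the stated luminosity with its matched helicity. The numbers in parentheses are obtained by halving the signal and tripling the background.

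| $E_e$, $E_p$ (TeV) | $\sqrt s$ (TeV) | $BR_R$, 100 fb$^{-1}$ | $BR_R$, 1 ab$^{-1}$ | $BR_L$, 100 fb$^{-1}$ | $BR_L$, 1 ab$^{-1}$ |
|---|---|---|---|---|---|
| 0.5, 7 | 3.7 | 230 | 51 (160) | 1100 | 250 (790) |
| 1.5, 7 | 6.5 | 62 | 11 (34) | 280 | 53 (160) |
| 0.5, 50 | 10 | 24 | 3.5 (10) | 110 | 17 (48) |
| 1.5, 50 | 17.3 | 7.4 | 0.92 (2.4) | 33 | 4.2 (11) |
| 5, 50 | 31.6 | 2.2 | 0.24 (0.54) | 9.5 | 1.1 (2.5) |

For the three FCC options at 1 ab$^{-1}$, the right-handed limits correspond to $\kappa/\Lambda=1.3\times10^{-3}$, $6.4\times10^{-4}$ and $3.2\times10^{-4}$ TeV$^{-1}$. The significance formula $SS^2=2[(S+B)\ln(1+S/B)-S]$, also used in [12], gives $5\sigma$ at $BR_R=7.5\times10^{-8}$, $1.7\times10^{-8}$ and $3.4\times10^{-9}$. The backgrounds are 4.2, 1.4 and 0.4 events, so a 20% error on their normalization changes the limits by less than 5%.

So far one chirality has been considered at a time. For equal couplings, as in [8,9], the limit on the total $BR$ is twice the right-handed entry. For an arbitrary mixture, if $BR$ exceeds the sum of the two entries then at least one channel exceeds its own limit. With 1 ab$^{-1}$ for each helicity, this gives $BR(t\to u\gamma)<5.1\times10^{-8}$ at 17.3 TeV and $1.3\times10^{-8}$ at 31.6 TeV, whatever the chirality.

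These are leading-order, parton-level projections. They omit QCD and electroweak corrections, the running of $\mu_{R,L}$, resolved photons, detector resolution and collisions of the spent electron beam. They also assume that the tagging rates hold for multi-TeV jets. The bracketed entries of Table III show the effect of a substantial degradation, which also covers sea and gluon densities three times larger than assumed. The charm density is small in the region (9), and we claim no improvement for $t\to c\gamma$.

As in [12], the only anomalous vertex entering the calculation is Eq. (1). Its gauge-invariant completion is the hypercharge dipole $(C_B/\Lambda^2)\,\bar Q\sigma^{\mu\nu}u_R\tilde HB_{\mu\nu}$, with the appropriate flavour indices. This gives $|\mu|=\sqrt2\,c_Wv|C_B|/\Lambda^2$, and its charged Goldstone contact term reproduces Eqs. (6) and (7).

If the $SU(2)$ dipole $C_W$ is also present, the high-energy amplitudes measure $c_WC_B-s_WC_W$, whereas the decay measures $c_WC_B+s_WC_W$. For example, if the $tuZ$ dipole vanishes, the limits weaken by $1/\cos^22\theta_W\approx3.4$. The vertex must also remain pointlike at the typical energies $\sqrt{\hat s}\approx5$, 9 and 16 TeV of the three FCC options. The corresponding right-handed limits are $\Lambda/\sqrt{|C_B|}>21$, 29 and 40 TeV.

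We close by comparing with earlier work. The last column of Table II of [12] gives $1.3\sigma$ for $\kappa/\Lambda=0.01$ TeV$^{-1}$ at 10 fb$^{-1}$, or $2.8\sigma$ if the tagging factors still have to be applied. We could not reproduce the $5.8\sigma$ quoted there, so we compare with the tabulated cross sections. With leptonic $W$ decays, 1 ab$^{-1}$ and our criterion, they give a resonant limit of $(3\text{–}7)\times10^{-7}$ for equal $u$ and $c$ couplings.

With LHC protons, the high-mass search for $\mu_R$ reaches this level at $E_e\approx0.5$ TeV and passes it at higher energies. The saturation with energy found in [12] is thus a consequence of the mass window. At $\sqrt s=10$ TeV and 1 ab$^{-1}$, our limit for equal chiral couplings is $7\times10^{-8}$, more than 50 times below the quasi-real photon result [8] for the same beams and luminosity.

A luminosity of 1 ab$^{-1}$ is a benchmark. Present estimates for these linac-ring machines are of order $10^{32}$ cm$^{-2}$s$^{-1}$ or below, so it would require a major advance such as energy recovery [10]. Much less is needed to match the FCC-hh projection of $1.8\times10^{-7}$ at 30 ab$^{-1}$. For a right-handed coupling, Eq. (15) reaches that value with 135, 41 and 12 fb$^{-1}$ at the three FCC energies. With 1 ab$^{-1}$ it improves on the FCC-hh projection by factors of about 5, 20 and 75.
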